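# A short proof of convergence to the trait substitution sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Champagnat proved that a logistic birth-and-death population with rare mutations converges, in finite-dimensional distributions, to the trait substitution sequence of adaptive dynamics. We give a short, self-contained proof for measurable coefficients and the full range of mutation rates. It rests on Dynkin's formula for finite Markov chains, applied to five explicit functions. The main one is a discrete version of Volterra's competitive-exclusion ratio, which controls a whole selective sweep with one use of Markov's inequality. The proof needs no large deviations, fluid limits, couplings, branching-process theory or compactness arguments in path space.

## 1. Introduction

### The model and the theorem

Let $\mathcal X\subset\mathbb R^l$ be a Borel set of traits. A population with traits $x_1,x_2,\dots$ is represented by the finite measure $\nu=K^{-1}\sum_i\delta_{x_i}$. An individual with trait $x$ gives birth at rate $b(x)$ and dies at rate $d(x)+\int\alpha(x,y)\,\nu(dy)$. With probability $u_K\mu(x)$ the newborn is a mutant, whose trait is drawn from a probability kernel $M(x,dy)$. Otherwise it has trait $x$. Here $u_K,\mu(x)\in[0,1]$. We assume:

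**(A)** The functions $b,d,\alpha,\mu$ are measurable and bounded, with $b>d\ge0$, $\mu>0$ and $\inf\alpha>0$.

These rates define a Markov jump process $(\nu^K_t)_{t\ge0}$. It does not explode, since the total birth rate is at most linear in the population size. Put

$$
\bar n_x=\frac{b(x)-d(x)}{\alpha(x,x)},\qquad \beta(x)=\mu(x)b(x)\bar n_x,
$$

$$
f(y,x)=b(y)-d(y)-\alpha(y,x)\bar n_x,\qquad \pi(x,y)=\frac{[f(y,x)]_+}{b(y)}.
$$

Call a pair $(x,y)$ *good* if $f(y,x)>0$ implies $f(x,y)<0$. The remaining assumptions are:

**(B)** For every $x$, the pair $(x,y)$ is good for $M(x,\cdot)$-almost every $y$.

**(U)** For every $V>0$, $\ e^{-VK}\ll u_K\ll 1/(K\log K)$.

The *trait substitution sequence* $X$ of [8, 5] evolves as follows. In state $x$ it waits for an exponential time of rate $\beta(x)$ and then proposes a trait $y$ with law $M(x,\cdot)$. It moves to $y$ with probability $\pi(x,y)$ and otherwise stays at $x$. Its generator is

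$$
\mathcal A g(x)=\beta(x)\int\big(g(y)-g(x)\big)\,\pi(x,y)\,M(x,dy).
$$

**Theorem.** *Assume (A), (B) and (U). Let $\nu_0^K=(\gamma_K/K)\delta_x$, where the $\gamma_K$ are random integers and $\gamma_K/K$ converges in law to a constant $\gamma>0$. Let $\varepsilon>0$, let $0<t_1<\dots<t_n$, and let $\Gamma_1,\dots,\Gamma_n\subset\mathcal X$ be measurable. Set*

$$
G_k=\{z\delta_y:\ y\in\Gamma_k,\ z>0,\ |z-\bar n_y|<\varepsilon\}.
$$

*Then*

$$
\lim_{K\to\infty}\mathbf P\big(\nu^K_{t_k/(Ku_K)}\in G_k\text{ for all }k\big)
=\mathbf P_x\big(X_{t_k}\in\Gamma_k\text{ for all }k\big).
$$

This contains Theorem 1 of Champagnat [3]. That theorem also assumes that $\mathcal X$ is compact, that $\gamma_K/K$ is bounded in $L^1$, and that the mutation steps have dominated Lebesgue densities. Its non-coexistence hypothesis is that, for Lebesgue-almost every $y$, either $f(y,x)<0$ or $f(y,x)>0>f(x,y)$. Together with absolute continuity, this implies (B).

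### Previous proofs

The original proof [3] confines the resident population using a path large deviation principle and Freidlin–Wentzell exit estimates. It splits an invasion into three phases. The first and last are compared with branching processes, while the middle one uses a fluid limit and the phase portrait of the planar Lotka–Volterra system. Successive invasions are joined by an induction with two-sided Riemann-sum estimates.

Gupta, Metz and Tran [6] gave a simplified proof, the simplest previous one that I know. It avoids large deviations by using Kurtz's stochastic averaging. It requires tightness of measure-valued processes, identification of the limit through martingale problems, a moment bound from [3], and couplings with branching processes for the fixation probability. It assumes continuous $b,d,\alpha$, and its main theorem describes the population through occupation measures rather than at fixed times.

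The approach of [3] has been extended to coexisting traits [4] and to small mutation steps [1], and its invasion estimates have been sharpened in [2]. See [7] for a recent account of the field.

### What is new

The contribution is the proof. The slightly weaker hypotheses are a by-product.

The main new step is the treatment of the sweep. With $i$ residents and $j$ mutants, consider

$$
F(i,j)=i\prod_{k=1}^{j}\frac{k}{k+\kappa}.
$$

For an explicit $\kappa>0$, this function has drift at most $-cF$ wherever $j$ exceeds a constant. One application of Markov's inequality then shows both that an established mutant survives and that the resident dies out quickly. The mutant therefore has to be followed separately only up to a size independent of $K$, which is a finite gambler's-ruin problem.

A second simplification is that successive invasions are joined using lower bounds only. Fatou's lemma then handles all observation times at once, without any uniformity in the traits.

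| Task | In [3] | Here |
|---|---|---|
| Confinement | Large deviations | An exponential test function |
| Return to equilibrium | Fluid limit | A quadratic test function |
| Invasion probability | Branching couplings up to size $\varepsilon K$ | Gambler's ruin up to a fixed size |
| Fixation and its duration | Three phases, phase portrait | The function $F$ |
| Successive invasions | Two-sided Riemann sums | Fatou's lemma |

Several ideas are borrowed. Ratios of powers of densities are the classical way to prove deterministic competitive exclusion; see Volterra [9] and Zeeman [10]. Exponential supermartingales and gambler's ruin are standard. The induction on the number of mutations comes from [3]. No result of these papers is used below.

## 2. The population before the next mutation

Set

$$
\lambda=Ku_K,\qquad \ell=\sqrt{(\log K)/\lambda},\qquad T=1/u_K .
$$

Assumption (U) gives

$$
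\log K\ll\ell\ll 1/\lambda\ll T\ll e^{VK}\qquad\text{for every }V>0. \tag{1}
$$

Throughout, $K$ is large. "With high probability" (whp) means with probability tending to 1, uniformly over the stated initial conditions.

In Sections 2–4, two traits $x,y$ are fixed, and constants may depend on them. We use the index 1 for $x$ and 2 for $y$, so that $b_1=b(x)$, $\alpha_{12}=\alpha(x,y)$, and so on. Write $r_k=b_k-d_k$ and $\bar n=\bar n_x$.

Let $N=(I,J)$ be the Markov chain on pairs $(i,j)$ of nonnegative integers with transitions

$$
\begin{aligned}
i&\to i+1\ \text{ at rate } iB_1, &\qquad i&\to i-1\ \text{ at rate } iD_1,\\
j&\to j+1\ \text{ at rate } jB_2, & j&\to j-1\ \text{ at rate } jD_2,
\end{aligned}
$$

where

$$
B_k=(1-u_K\mu_k)b_k=b_k-o(1),\qquad D_k=d_k+\frac{\alpha_{k1}i+\alpha_{k2}j}{K}.
$$

Denote its generator by $L$. Zero is absorbing for each coordinate.

Let $\xi$ be an independent exponential variable of mean 1. By the definition of the rates, the population started from $(I_0\delta_x+J_0\delta_y)/K$ can be realized as $(I_t\delta_x+J_t\delta_y)/K$ before its first mutation time

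$$
\tau=\inf\Big\{t:\ u_K\int_0^t(\mu_1b_1I_v+\mu_2b_2J_v)\,dv\ge\xi\Big\}. \tag{2}
$$

If $J_0=0$, the first mutant trait has law $M(x,\cdot)$ and is independent of $(N,\xi)$. The case $y=x$ is allowed: the coordinates then count two families with the same trait.

Our tool is Dynkin's formula. If $\sigma$ is the exit time of $N$ from a *finite* set $U$, then for any function $g$ and any $c,t\ge0$,

$$
\mathbf E\big[e^{c(\sigma\wedge t)}g(N_{\sigma\wedge t})\big]
=g(N_0)+\mathbf E\int_0^{\sigma\wedge t}e^{cv}(Lg+cg)(N_v)\,dv. \tag{3}
$$

We take $c=0$ except in the analysis of the sweep. In particular, if $w$ is the oscillation of $g$ over $U$ and its neighbours, then

$$
Lg\ge\delta>0\text{ on }U\quad\Longrightarrow\quad \mathbf E\sigma\le w/\delta. \tag{4}
$$

## 3. Confinement and return to equilibrium

**Lemma 1.**

(a) *For every compact $Z\subset(0,\infty)$ there are constants $0<a<A$ such that, if $(I_0+J_0)/K\in Z$, the following event holds whp:*

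$$
W=\{aK\le I_t+J_t\le AK\ \text{ for all }t\le T\}.
$$

(b) *Fix $\eta>0$ and an integer $R\ge1$. If $|I_0/K-\bar n|\le\eta$ and $J_0<R$, then whp $|I_t/K-\bar n|\le2\eta$ for all $t\le T$ up to and including the first time $J$ hits $R$.*

*Proof.* We prove both parts together.

For (a), let $S=i+j$, $H=[2a,A/2]$ and $\eta=a$. Choose $a$ so small and $A$ so large that

$$
Z\subset H,\qquad 2a\sup\alpha<\min(r_1,r_2),\qquad \tfrac A2\inf\alpha>\max(r_1,r_2).
$$

For (b), let $S=i$ and $H=[\bar n-\eta,\bar n+\eta]$, and consider only states with $j<R$. At these states $D_1=b_1+\alpha_{11}(i/K-\bar n)+o(1)$.

In both cases there is a constant $q>1$ such that every type $k$ counted in $S$ satisfies $B_k\ge qD_k$ when $S/K$ is below $H$, and $D_k\ge qB_k$ when $S/K$ is above $H$. So outside $KH$, the rate $v_{\rm in}$ at which $S$ steps towards $KH$ is at least $q$ times the rate $v_{\rm out}$ at which it steps away.

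Let $\Delta$ be the distance from $S$ to $\mathbb Z\cap KH$. Initially $\Delta=0$. Where $\Delta\ge1$,

$$
Lq^\Delta=(q-1)q^{\Delta-1}(q\,v_{\rm out}-v_{\rm in})\le0 .
$$

Where $\Delta=0$, the total jump rate is $O(K)$, so $Lq^\Delta\le CK$.

Apply (3) with $U=\{\Delta<\eta K\}$, intersected with $\{j<R\}$ in case (b). Markov's inequality and (1) give

$$
\mathbf P\big(\sigma\le T,\ \Delta(N_\sigma)\ge\eta K\big)\le(1+CKT)\,q^{-\eta K}\to0 .
$$

The inequality $\Delta<\eta K$ implies the asserted bounds in both cases. ∎

**Lemma 2.** *If $J_0=0$ and $I_0/K$ stays in a compact subset of $(0,\infty)$, then $\sup_{\ell\le t\le T}|I_t/K-\bar n|\to0$ in probability.*

*Proof.* Take $a,A,W$ from Lemma 1(a), fix $\eta>0$, and write $z=i/K$. On the set $U=\{(i,0):\ a\le z\le A,\ |z-\bar n|>\eta\}$,

$$
\begin{aligned}
L(z-\bar n)^2&=2z(z-\bar n)(B_1-D_1)+\frac{z(B_1+D_1)}K\\
&=-2\alpha_{11}z(z-\bar n)^2+o(1)\ \le\ -\alpha_{11}a\eta^2 .
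\end{aligned}
$$

By (4) with $g=-(z-\bar n)^2$, the exit time $\sigma$ has bounded mean. Hence $\sigma\le\ell$ whp. On $W\cap\{\sigma\le\ell\}$ we have $|I_\sigma/K-\bar n|\le\eta$. Now apply Lemma 1(b), with $R=1$, from time $\sigma$. ∎

## 4. The fate of one mutant

**Lemma 3.** *Let $(x,y)$ be good and write $\pi=\pi(x,y)$. If $J_0=1$ and $I_0/K\to\bar n$, then*

$$
\liminf_K\mathbf P(J_{2\ell}=0)\ge1-\pi,\qquad \liminf_K\mathbf P(I_{2\ell}=0)\ge\pi .
$$

*Proof.* **Step 1: gambler's ruin.** Put

$$
\rho=\frac{d_2+\alpha_{21}\bar n}{b_2},\qquad h(j)=\sum_{k=0}^{j-1}\rho^k .
$$

Then $h(0)=0$, $h(1)=1$, and $1/h(R)\to[1-\rho]_+=\pi$ as $R\to\infty$. Fix $R\ge2$, and let $\zeta$ be the first time $J$ hits $\{0,R\}$. We claim that, as $K\to\infty$,

$$
\mathbf P(\zeta\le\ell)\to1,\qquad \mathbf P(\zeta\le\ell,\ J_\zeta=R)\to\frac1{h(R)} . \tag{5}
$$

For $0<\eta<1$, let $\sigma$ be the exit time from

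$$
U=\{|i/K-\bar n|\le2\eta,\ 0<j<R\}.
$$

For a large constant $Q\ge2$, independent of $\eta$ and $K$, we have on $U$

$$
LQ^j=jQ^{j-1}(Q-1)(QB_2-D_2)\ge1 .
$$

Hence $\mathbf E\sigma\le Q^R$ by (4). So $\sigma\le\ell$ whp, and then $\sigma=\zeta$ whp by Lemma 1(b).

Also on $U$,

$$
Lh=j\rho^{j-1}(\rho B_2-D_2)=j\rho^{j-1}\big(\alpha_{21}(\bar n-i/K)+o(1)\big),
$$

so $|Lh|\le C_R\eta$. Letting $t\to\infty$ in (3) gives $|\mathbf E h(J_\sigma)-1|\le C_RQ^R\eta$. On the other hand,

$$
\mathbf E h(J_\sigma)=h(R)\,\mathbf P(\zeta\le\ell,\ J_\zeta=R)+o(1).
$$

Since $\eta$ is arbitrary and $\zeta$ does not depend on it, (5) follows.

By (5), $\liminf_K\mathbf P(J_{2\ell}=0)\ge1-1/h(R)$. Letting $R\to\infty$ proves the first assertion. The second is trivial if $\pi=0$. Since the pair is good, we may now assume $f(y,x)>0>f(x,y)$.

**Step 2: the sweep.** These two inequalities say exactly that

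$$
\frac{r_1}{r_2}<\kappa:=\min\Big(\frac{\alpha_{11}}{\alpha_{21}},\frac{\alpha_{12}}{\alpha_{22}}\Big).
$$

Put $c=(\kappa r_2-r_1)/3>0$. At *every* state $(i,j)$,

$$
(b_1-D_1)-\kappa(b_2-D_2)
=-3c-(\alpha_{11}-\kappa\alpha_{21})\frac iK-(\alpha_{12}-\kappa\alpha_{22})\frac jK\le-3c . \tag{6}
$$

Define

$$
\varphi(j)=\prod_{k=1}^j\frac k{k+\kappa},\qquad F(i,j)=i\,\varphi(j).
$$

The function $\varphi$ decreases to 0. It satisfies $\varphi(j)\ge(j+1)^{-\kappa-1}$, because $1+\kappa/k\le(1+1/k)^{\kappa+1}$. For $j\ge1$,

$$
\frac{\varphi(j+1)}{\varphi(j)}-1=-\frac{\kappa}{j+1+\kappa},\qquad \frac{\varphi(j-1)}{\varphi(j)}-1=\frac\kappa j .
$$

This gives the exact identity

$$
LF=\Big[(B_1-D_1)-\kappa(B_2-D_2)+\frac{\kappa(1+\kappa)B_2}{j+1+\kappa}\Big]F .
$$

Fix an integer $j_0\ge\kappa(1+\kappa)b_2/c$. By (6) and $B_k\to b_k$,

$$
LF\le-cF\qquad\text{whenever } j\ge j_0 . \tag{7}
$$

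Take $a,A,W$ from Lemma 1(a) with $Z=[\bar n/2,2\bar n]$, and let $R>j_0$. For the moment, start the chain from any state $(i,R)$ with $i+R\le AK$. Let $\sigma'$ be the minimum of $\ell$ and the exit time from $\{j>j_0,\ i+j\le AK\}$. By (3) and (7),

$$
\mathbf E\big[e^{c\sigma'}F(N_{\sigma'})\big]\le AK\varphi(R).
$$

Consider the event

$$
\mathcal B=\{I_\ell>0,\ \text{ and }\ aK\le I_t+J_t\le AK\text{ for all }t\le\ell\}.
$$

On $\mathcal B$, one of the following holds.

- $J_{\sigma'}=j_0$. Then $F(N_{\sigma'})\ge(aK-j_0)\varphi(j_0)$.
- $\sigma'=\ell$. Then $e^{c\sigma'}F(N_{\sigma'})\ge e^{c\ell}(AK+1)^{-\kappa-1}$, which outgrows every power of $K$ by (1).

In both cases $e^{c\sigma'}F(N_{\sigma'})\ge aK\varphi(j_0)/2$. Markov's inequality therefore gives

$$
\mathbf P_{(i,R)}(\mathcal B)\le\frac{2A\,\varphi(R)}{a\,\varphi(j_0)} . \tag{8}
$$

Now return to $J_0=1$. On $W\cap\{\zeta\le\ell,\ J_\zeta=R,\ I_{2\ell}>0\}$, the chain restarted at $\zeta$ realizes $\mathcal B$. By (5), (8) and the strong Markov property,

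$$
\liminf_K\mathbf P(I_{2\ell}=0)\ge\frac1{h(R)}-\frac{2A\,\varphi(R)}{a\,\varphi(j_0)} .
$$

The constants $a,A,j_0$ do not depend on $R$, so the right side tends to $\pi$ as $R\to\infty$. ∎

## 5. Proof of the theorem

Fix $\varepsilon$ and $\Gamma_1,\dots,\Gamma_n$. We allow arbitrary time vectors $t\in\mathbb R^n$, in which negative coordinates stand for observations already made. Write $t-s=(t_1-s,\dots,t_n-s)$, and set

$$
\Phi_K(t,\nu)=\mathbf P_\nu\big(\nu^K_{t_k/\lambda}\in G_k\text{ whenever }t_k\ge0\big).
$$

For any stopping time $\sigma$, the strong Markov property gives

$$
\Phi_K(t,\nu)\ge\mathbf E_\nu\Big[\Phi_K(t-\lambda\sigma,\nu^K_\sigma);\ \sigma<\infty,\ \nu^K_{t_k/\lambda}\in G_k\text{ whenever }0\le t_k<\lambda\sigma\Big]. \tag{9}
$$

Let $\theta_m$ be the $m$-th proposal time of $X$, with $\theta_0=0$. Define

$$
\begin{aligned}
p_m(t,x)&=\mathbf P_x\big(\theta_m>\max_k t_k,\ \ X_{t_k}\in\Gamma_k\text{ whenever }t_k\ge0\big),\\
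\hat p_m(t,x,y)&=\pi(x,y)\,p_m(t,y)+(1-\pi(x,y))\,p_m(t,x).
\end{aligned}
$$

Conditioning on the first proposal yields

$$
p_{m+1}(t,x)=\int_0^\infty\!\!\int\chi(s)\,\hat p_m(t-s,x,y)\,M(x,dy)\,\beta(x)e^{-\beta(x)s}\,ds, \tag{10}
$$

where $\chi(s)$ is the indicator that $x\in\Gamma_k$ whenever $0\le t_k<s$.

**Claim.** *Let $m\ge0$ and $x\in\mathcal X$. Let $t^K\to t\in(\mathbb R\setminus\{0\})^n$, and let $z_K\in\mathbb N/K$ stay in a compact subset of $(0,\infty)$. Then*

$$
\liminf_K\Phi_K(t^K,z_K\delta_x)\ge p_m(t,x). \tag{11}
$$

We use induction on $m$. For $m=0$, the right side vanishes unless all $t_k<0$, and in that case $\Phi_K(t^K,\cdot)=1$ eventually. Now assume the claim for $m$.

**Just after a mutation.** Let $(x,y)$ be good, let $t^K\to t\in(\mathbb R\setminus\{0\})^n$, and let $z_K\to\bar n_x$. We show that

$$
\liminf_K\Phi_K\big(t^K,\ z_K\delta_x+\delta_y/K\big)\ge\hat p_m(t,x,y). \tag{12}
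$$

Take $a,A,W$ from Lemma 1(a). On $W$, the quantity compared with $\xi$ in (2) is at most $2A\lambda\ell\sup b=o(1)$ at time $2\ell$. So $W\cap\{\tau>2\ell\}$ holds whp. On this event the cases $I_{2\ell}=0$ and $J_{2\ell}=0$ are disjoint. They give $\nu^K_{2\ell}=z\delta_y$ and $\nu^K_{2\ell}=z\delta_x$ respectively, with $z\in[a,A]$.

For large $K$, no $t^K_k$ lies in $[0,2\lambda\ell)$. Thus (9) with $\sigma=2\ell$, together with Lemma 3, gives

$$
\begin{aligned}
\Phi_K\big(t^K,z_K\delta_x+\delta_y/K\big)\ge{}&\pi(x,y)\min_z\Phi_K(t^K-2\lambda\ell,z\delta_y)\\
&+(1-\pi(x,y))\min_z\Phi_K(t^K-2\lambda\ell,z\delta_x)-o(1),
\end{aligned}
$$

where $z$ ranges over $[a,A]\cap(\mathbb N/K)$. Since $t^K-2\lambda\ell\to t$, the induction hypothesis applied to the minimizers proves (12).

**Waiting for a mutation.** Now let $x,t^K,z_K$ be as in the claim, and start from $z_K\delta_x$, so that $J\equiv0$. Formula (2) reads $\tau=\tau(\xi/\beta(x))$, where

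$$
\tau(s)=\inf\Big\{w:\ \lambda\int_0^w\frac{I_v}{K\bar n_x}\,dv\ge s\Big\}.
$$

By Lemma 1(a), the integrand is bounded on $[0,\ell]$ whp. By Lemma 2, it tends to 1 uniformly on $[\ell,T]$, in probability. Since $\lambda\ell\to0$ and $\lambda T\to\infty$, it follows that for each fixed $s>0$,

$$
\lambda\tau(s)\to s\quad\text{and}\quad I_{\tau(s)}/K\to\bar n_x\qquad\text{in probability}. \tag{13}
$$

Apply (9) at $\tau$, and condition on $\xi$ and the mutant trait, which are independent of $I$. We obtain

$$
\Phi_K(t^K,z_K\delta_x)\ge\int_0^\infty\!\!\int\psi_K(s,y)\,M(x,dy)\,\beta(x)e^{-\beta(x)s}\,ds, \tag{14}
$$

where

$$
\psi_K(s,y)=\mathbf E\Big[\Phi_K\Big(t^K-\lambda\tau(s),\ \frac{I_{\tau(s)}\delta_x+\delta_y}K\Big);\ O_K(s)\Big].
$$

Here $O_K(s)$ is the event that $\tau(s)<\infty$ and $K^{-1}I_{t^K_k/\lambda}\,\delta_x\in G_k$ whenever $0\le t_k^K<\lambda\tau(s)$.

Fix $y$ with $(x,y)$ good, and fix $s>0$ outside $\{t_1,\dots,t_n\}$. We show that

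$$
\liminf_K\psi_K(s,y)\ge\chi(s)\,\hat p_m(t-s,x,y). \tag{15}
$$

We may assume $\chi(s)=1$. By (13), the indices involved in $O_K(s)$ are whp exactly those with $0<t_k<s$. For these indices, $x\in\Gamma_k$ and $t_k^K/\lambda\in[\ell,T]$. So $O_K(s)$ holds whp by Lemma 2.

Next, choose a deterministic sequence $\eta_K\to0$ such that both errors in (13) are at most $\eta_K$ whp. Then

$$
\psi_K(s,y)\ge\inf\Phi_K\big(t^K-s',\ z\delta_x+\delta_y/K\big)-o(1),
$$

where the infimum is over $|s'-s|\le\eta_K$ and over $z\in\mathbb N/K$ with $|z-\bar n_x|\le\eta_K$. The vector $t-s$ has no zero coordinate, so (12) applied to near-minimizers gives (15).

By (B), inequality (15) holds for almost every $(s,y)$ in (14). Fatou's lemma and (10) now give (11) for $m+1$. This proves the claim.

**Conclusion.** Take $t^K=t$, the time vector of the theorem. We have $\gamma_K/K\in[\gamma/2,2\gamma]$ whp, so we apply (11) to the $z_K$ in this interval that minimizes $\Phi_K(t,z_K\delta_x)$. Since $\beta$ is bounded, $\theta_m\to\infty$ almost surely. Letting $m\to\infty$ therefore gives

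$$
\liminf_K\mathbf P\big(\nu^K_{t_k/\lambda}\in G_k\text{ for all }k\big)\ge\mathbf P_x\big(X_{t_k}\in\Gamma_k\text{ for all }k\big). \tag{16}
$$

Finally, apply (16) to the $2^n$ families obtained by keeping each $\Gamma_k$ or replacing it by $\mathcal X\setminus\Gamma_k$. The events on the left are pairwise disjoint, and the probabilities on the right sum to 1. The lower bounds for the other $2^n-1$ families thus give the matching upper bound for the original one. This proves the theorem. ∎

## References

1. M. Baar, A. Bovier and N. Champagnat, *From stochastic, individual-based models to the canonical equation of adaptive dynamics in one step*, Ann. Appl. Probab. 27 (2017), 1093–1170. arXiv:1505.02421.
2. V. Bansaye, X. Erny and S. Méléard, *Sharp approximation and hitting times for stochastic invasion processes*. arXiv:2212.14320.
3. N. Champagnat, *A microscopic interpretation for adaptive dynamics trait substitution sequence models*, Stochastic Process. Appl. 116 (2006), 1127–1160. arXiv:math/0512063.
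4. N. Champagnat and S. Méléard, *Polymorphic evolution sequence and evolutionary branching*, Probab. Theory Related Fields 151 (2011), 45–94.
5. U. Dieckmann and R. Law, *The dynamical theory of coevolution: a derivation from stochastic ecological processes*, J. Math. Biol. 34 (1996), 579–612.
6. A. Gupta, J. A. J. Metz and V. C. Tran, *A new proof for the convergence of an individual based model to the trait substitution sequence*, Acta Appl. Math. 131 (2014), 1–27. The comparison in Section 1 refers to arXiv:1203.2361.
7. A. Bovier and A. Kraut, *Stochastic individual-based models*, lecture notes (2026). arXiv:2607.11520.
8. J. A. J. Metz, S. A. H. Geritz, G. Meszéna, F. J. A. Jacobs and J. S. van Heerwaarden, *Adaptive dynamics, a geometrical study of the consequences of nearly faithful reproduction*, in Stochastic and Spatial Structures of Dynamical Systems, North-Holland (1996), 183–231.
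9. V. Volterra, *Variations and fluctuations of the number of individuals in animal species living together*, J. Cons. Int. Explor. Mer 3 (1928), 3–51.
10. M. L. Zeeman, *Extinction in competitive Lotka–Volterra systems*, Proc. Amer. Math. Soc. 123 (1995), 87–96.
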